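\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Diff}{\mathrm{Diff}}
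\newcommand{\Tor}{\mathfrak{Tor}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\lra}{\longrightarrow}

\title{Torelli spaces and barbell diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ebert and Randal-Williams determined, in a stable range, the invariant part of the rational cohomology of the Torelli space of $\sharp^g(S^n\times S^n)$. We give a short proof of their theorem which uses no surgery theory, pseudoisotopy theory or embedding calculus. Following an idea of Gaifullin for surfaces, we show that elementary matrices act unipotently on the homology of the Torelli space. In high dimensions this needs only the Whitney trick, and it holds in every degree. Taking logarithms then makes Borel's vanishing theorem applicable. The resulting stable range is independent of the dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
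\tableofcontents

\section{Introduction}

Fix $n\geq 3$, and let $W=W_{g,1}^{2n}$ be the complement of an open disc in $W_g=\sharp^g(S^n\times S^n)$. We write $\Diff$ for the topological group of diffeomorphisms of $W$ that are the identity near $\partial W$. It acts on $H=H_n(W;\bZ)$; the image $\Gamma\subset\GL(H)$ of this action is an arithmetic group, and its kernel $\Tor$ is the \emph{Torelli group}. The classifying spaces fit into a fibre sequence
\begin{equation}\label{eq:fibration}
B\Tor\lra B\Diff\overset{\zeta}{\lra}B\Gamma .
\end{equation}
We give a new proof of the following theorem of Ebert and Randal-Williams \cite{ERW}.

\begin{MainThm}\label{thm:A}
In degrees $*\leq (g-3)/2$, restriction to the fibre induces an isomorphism
\[
H^*(B\Diff;\bQ)\big/\big(\zeta^*H^{>0}(B\Gamma;\bQ)\big)\lra H^*(B\Tor;\bQ)^{\Gamma},
\]
where we divide by the ideal generated by the indicated classes.
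\end{MainThm}

There is also an explicit version. Gluing the disc back in produces a $W_g$-bundle over $B\Diff$. For $c\in H^{k+2n}(B\SO(2n);\bQ)$, the Miller--Morita--Mumford class $\kappa_c\in H^k(B\Diff;\bQ)$ is obtained by evaluating $c$ on the vertical tangent bundle and integrating over the fibre. Let $\cl_i$ be the Hirzebruch class of degree $4i$.

\begin{MainThm}\label{thm:B}
In degrees $*\leq\min\{n,(g-3)/2\}$, restriction induces an isomorphism
\[
\bQ\big[\kappa_{\cl_a\cl_b}\,\big|\,\tfrac{n+1}{4}\leq a\leq b\big]\lra H^*(B\Tor;\bQ)^{\Gamma}.
\]
\end{MainThm}

In \cite{ERW} both statements are proved in degrees $*\leq C$, for the largest integer $C\leq (g-3)/2$ with $2n\geq\max\{2C+7,3C+4\}$. The ranges above contain that one.

\begin{remark}
What is new here is the proof. Kupers and Randal-Williams \cite{KRW1,KRW2} have already removed the condition on the dimension, in a range of degrees growing with $g$, and they compute all of $H^*(B\Tor;\bQ)$ in such a range. Our argument concerns the invariant part only.
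\end{remark}

\subsection{Overview of the proof}

We use three substantial theorems, none of which is about the Torelli group:
\begin{enumerate}[(i)]
\item the theorem of Galatius and Randal-Williams on $H^*(B\Diff;\bQ)$;
\item the family signature theorem;
\item Borel's theorem on the cohomology of arithmetic groups, with the range made explicit by Tshishiku.
\end{enumerate}
These are also used in \cite{ERW}, and as in that paper we feed them into the Leray--Serre spectral sequence of \eqref{eq:fibration}. The difficulty is that (iii) applies only to algebraic coefficients, whereas at the outset the $\Gamma$-module $H_k(B\Tor;\bQ)$ is not even known to be finite-dimensional. In \cite{ERW} this is overcome by means of block diffeomorphisms, the surgery fibration, computations of Berglund and Madsen, Morlet's disjunction lemma, and stable pseudoisotopy theory. The proof in \cite{KRW1} combines Margulis superrigidity with Kupers' finiteness theorem \cite{Kup}. That theorem, like the algebraicity theorem of \cite{KRW2}, rests on embedding calculus and the Weiss fibre sequence.

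We replace all of this by two elementary steps. The first shows that
\[
(t-1)^{k+1}H_k(B\Tor;\bZ)=0
\]
for each elementary matrix $t\in\Gamma$. The matrix $t$ is induced by a barbell diffeomorphism in the sense of Budney and Gabai \cite{BG}, which is supported near two spheres joined by an arc. We resolve $B\Tor$ by tuples of disjoint homologous barbells. On each term of the resolution $t$ acts trivially up to homotopy, because it can be realised inside the first barbell of the tuple.

This idea is due to Gaifullin \cite{Gai}, who proved the same identity for transvections and Torelli groups of surfaces when $k\leq g-2$, and deduced the surface analogue of Theorem \ref{thm:A}. He uses Dehn twists, Putman's complex of homologous curves, and Minahan's theorem that this complex is $(g-3)$-acyclic. Our observation is that in high dimensions the corresponding complex is acyclic in all degrees, for a simple reason: the Whitney trick moves a barbell off any finite generic family of homologous ones.

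The second step shows that the logarithms of these unipotent operators define an action of the symplectic or orthogonal Lie algebra, and that this action is locally finite. To get from unipotence to algebraicity, \cite{Gai} uses Tavgen's bounded generation theorem and first proves finite generation. We need neither of these, nor superrigidity.

\subsection{Structure of the paper}

Section \ref{sec:diff} records (i) and (ii). Section \ref{sec:arith} states (iii) and extends it to modules on which the elementary matrices are unipotent. Section \ref{sec:whitney}, which can be read independently of those results, proves unipotence for the homology of $B\Tor$. Theorems \ref{thm:A} and \ref{thm:B} are deduced in Section \ref{sec:final}.

\section{Diffeomorphism groups and the signature}\label{sec:diff}

Let $A=\bQ[\sigma_{4i-2n}\mid 4i>2n]$, where $\sigma_d$ has degree $d$. Below we recall a ring homomorphism $A\to H^*(B\Gamma;\bQ)$. Everything we need to know about $B\Diff$ is contained in the following combination of known results.

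\begin{theorem}\label{thm:diff}
There are a graded polynomial algebra $Q$ of finite type and a ring homomorphism
\[
\alpha:A\otimes Q\lra H^*(B\Diff;\bQ),
\]
given on $A$ by pullback along $\zeta$, which is bijective in degrees $*\leq(g-3)/2$ and injective in degrees $*\leq(g-1)/2$. The generators of $Q$ of degree at most $n$ are the $\kappa_{\cl_a\cl_b}$ of such degree with $\frac{n+1}{4}\leq a\leq b$.
\end{theorem}

\subsection{Elementary matrices}\label{sec:elementary}

Put $\epsilon=(-1)^n$, and let $\lambda$ be the $\epsilon$-symmetric intersection form on $H$. The sphere factors of the summands of $W_g$ give a basis $a_{\pm1},\dots,a_{\pm g}$ with $\lambda(a_i,a_{-i})=1$ for $i>0$ and $\lambda(a_i,a_j)=0$ for $i\neq-j$. For $i\neq-j$ we define
\[
X_{ij}(v)=\lambda(a_j,v)\,a_i-\epsilon\,\lambda(a_i,v)\,a_j,\qquad t_{ij}=1+X_{ij}.
\]
The \emph{elementary matrix} $t_{ij}$ preserves $\lambda$ and fixes $a_i$ and $a_j$. We have $X_{ij}^2=0$ and $X_{ji}=-\epsilon X_{ij}$. The case $i=j$ is allowed: $t_{ii}$ is the square of a symplectic transvection for odd $n$, and is the identity for even $n$.

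By Kreck \cite{Kreck}, $\Gamma$ is the subgroup of $\Aut(H,\lambda)$ preserving Wall's quadratic refinement, which is how it is defined in \cite{ERW}. We only use that $\Gamma$ contains the $t_{ij}$, and Lemma \ref{lem:barbell} proves this directly.

\subsection{Characteristic classes}

Let $\cH$ be the flat real vector bundle over $B\Aut(H,\lambda)$ with fibre $H\otimes\bR$. For even $n$, split it into subbundles $\cH^\pm$ on which $\pm\lambda$ is positive definite, and put $\xi=(\cH^+-\cH^-)\otimes\bC$. For odd $n$, choose a complex structure compatible with $\lambda$, and put $\xi=\overline{\cH}-\cH$. Sending $\sigma_{2d}$ to $\mathrm{ch}_d(\xi)$ maps $A$ to the rational cohomology of $\Aut(H,\lambda)$, and hence to that of all its subgroups.

\begin{theorem}[Family signature theorem; {\cite[(4.3)]{Ati}, \cite[\S 2.5]{RW}}]\label{thm:signature}
For $4i>2n$, the class $\zeta^*\sigma_{4i-2n}$ is a nonzero rational multiple of $\kappa_{\cl_i}$.
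\end{theorem}

Let $m=\lceil\frac{n+1}{4}\rceil$. The vertical tangent bundle lifts to the $n$-connected cover of $B\SO(2n)$, so $\kappa_c$ depends only on the image of $c$ in the cohomology of that cover,
\[
\cV=\bQ[e,p_m,\dots,p_n]/(e^2-p_n)=\bQ[e,\cl_m,\dots,\cl_{n-1}].
\]

\begin{theorem}[Galatius, Randal-Williams]\label{thm:GRW}
If $\mathcal{B}$ is a homogeneous basis of $\cV^{>2n}$, then $\bQ[\kappa_c\mid c\in\mathcal{B}]\to H^*(B\Diff;\bQ)$ is bijective in degrees $*\leq(g-3)/2$ and injective in degrees $*\leq(g-1)/2$.
\end{theorem}

This is \cite[Corollary 1.8]{GRW2}, which builds on \cite{GRW1}. The injectivity is dual to the surjectivity of the stabilisation maps in \cite[Theorem 1.2]{GRW2}.

\begin{proof}[Proof of Theorem \ref{thm:diff}]
For $4i>2n$ the class $\cl_i$ is nonzero in $\cV$. If $i\leq n$, this is because the coefficient of $p_i$ in $\cl_i$ is nonzero \cite[p.~230]{MS}. If $i>n$, a case which does not arise in the range of \cite{ERW}, then $i$ is a sum of integers between $m$ and $n$, and all coefficients of $\cl_i$ are nonzero \cite[Corollary 3]{BB}. So we may choose $\mathcal{B}$ to contain these $\cl_i$. Let $Q$ be generated by the remaining $\kappa_c$, and apply Theorems \ref{thm:signature} and \ref{thm:GRW}.

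For the last claim, note that $e$ has degree $2n$ and that $\cl_a$ has degree greater than $n$ for $a\geq m$. Hence in degrees $2n<*\leq3n$ the classes $\cl_a$ and $\cl_a\cl_b$ with $m\leq a\leq b$ form a basis of $\cV$, and we take $\mathcal{B}$ to be this basis in those degrees.
\end{proof}

\section{Unipotent actions of arithmetic groups}\label{sec:arith}

We say that $t$ acts \emph{unipotently} on $M$ if some power of $t-1$ annihilates $M$. In this section we assume $g\geq4$ and prove the following.

\begin{theorem}\label{thm:product}
Let $M$ be a $\bQ[\Gamma]$-module, possibly of infinite dimension, on which every $t_{ij}$ acts unipotently, and let $M^*$ be its dual. Then the product map
\[
A^p\otimes(M^*)^\Gamma\lra H^p(\Gamma;M^*)
\]
is an isomorphism for $p\leq g-2$.
\end{theorem}

Let $\bG$ be the algebraic group $\Sp_{2g}$ for odd $n$, and $\SO_{g,g}$ for even $n$. We will reduce Theorem \ref{thm:product} to the next result.

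\begin{theorem}[Borel]\label{thm:borel}
Let $\Lambda\subset\bG(\bZ)$ have finite index, and let $V$ be a finite-dimensional algebraic representation of $\bG$ over $\bQ$. Then $A^p\otimes V^\Lambda\to H^p(\Lambda;V)$ is an isomorphism for $p\leq g-2$.
\end{theorem}

This is proved in \cite{Bor1} and \cite[Theorem 4.4 and Remark 3.8]{Bor2}, and the range is computed in \cite[Theorems 1 and 2]{Tsh}. For the formulation in terms of $A$, see \cite[Theorem 2.3]{KRW1} and its proof.

\subsection{The elementary subgroup}

Let $\cE\subset\Gamma\cap\bG(\bZ)$ be the subgroup generated by the $t_{ij}$. The following fact is classical, and comes down to the Euclidean algorithm.

\begin{lemma}\label{lem:index}
The group $\cE$ has finite index in $\Aut(H,\lambda)$.
\end{lemma}

\begin{proof}
Write $v=\sum v_ia_i$. The isometries preserving $\sum_{i>0}v_iv_{-i}$ modulo $2$ form a subgroup $\Theta\supset\cE$ of finite index. The signed permutation matrices in $\Theta$ form a finite group $\Sigma$ which normalises $\cE$. We show that every $\gamma\in\Theta$ lies in the group $\cE\Sigma$.

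Choose $v\in\cE\gamma a_g$ and $j$ so that $|v_j|>0$ is as small as possible. For $i\neq\pm j$, the matrix $t_{i,-j}$ adds $\pm v_j$ to $v_i$ and otherwise changes only $v_{-j}$. By minimality we can thus make all these $v_i$ zero. If $n$ is even, then $\lambda(v,v)=0$ gives $v_{-j}=0$. If $n$ is odd, then $t_{-j,-j}$ adds $\pm2v_j$ to $v_{-j}$, so we can arrange that $v_{-j}\in\{0,\pm v_j\}$; as $v$ is primitive and $v_jv_{-j}$ is even, again $v_{-j}=0$. Hence $v=\pm a_j$, and using $\Sigma$ we may assume that $\gamma a_g=a_g$.

Now $v=\gamma a_{-g}$ has $v_{-g}=1$. The same elementary moves with $j=-g$ fix $a_g$ and carry $v$ to $a_{-g}$. We conclude by induction on the rank of $H$.
\end{proof}

\subsection{Taking logarithms}

\begin{proposition}\label{prop:algebraic}
Let $\rho:\cE\to\GL(M)$ be a representation over $\bQ$ in which every $t_{ij}$ acts unipotently. Then $M$ is a direct sum of restrictions of finite-dimensional algebraic representations of $\bG$.
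\end{proposition}

The proof is in the spirit of Steinberg's treatment of finite-dimensional representations of $\mathrm{SL}_n(\bZ)$ \cite{Ste}. Its second step is the known fact that the brackets of non-opposite root vectors present the Lie algebra, compare \cite{vdK}.

\begin{proof}
Let $\fg$ be the Lie algebra of $\bG$ over $\bQ$, with its diagonal Cartan subalgebra, and let $\chi_i=-\chi_{-i}$ be the weight of $a_i$. The root spaces are the lines spanned by the nonzero $X_{ij}$, with roots $\chi_i+\chi_j$. Define a linear map $\phi$ from the sum of the root spaces to $\End(M)$ by
\[
\phi(X_{ij})=\log\rho(t_{ij}).
\]
This is a finite sum and a nilpotent operator. The definition is consistent since $t_{ji}=t_{ij}^{-\epsilon}$.

Call a set $I$ of indices \emph{isotropic} if it contains no pair $\{i,-i\}$. Then $X_{ij}X_{kl}=0$ for all $i,j,k,l\in I$. Since the logarithm is additive on commuting unipotent operators, we get
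\begin{equation}\label{eq:log}
\phi(X)=\log\rho(1+X)\qquad\text{for }X\in\textstyle\sum_{i,j\in I}\bZ X_{ij}.
\end{equation}

\emph{Step 1. If $X$ and $X'$ are root vectors whose roots are not opposite, then}
\begin{equation}\label{eq:bracket}
[\phi X,\phi X']=\phi[X,X'].
\end{equation}
Let $X=X_{ij}$ and $X'=X_{kl}$. If $\{i,j,k,l\}$ is isotropic, both sides vanish. Otherwise we may assume that $k=-j$, and then $l\neq-i$. The equations $i=j$ and $k=l$ cannot both hold, so after exchanging $X$ and $X'$ if necessary we have $i\neq j$. Then $I=\{i,k,l\}$ is isotropic, and $X$ maps $a_k$ and $a_l$ into $\bZ a_i$.

Conjugating $X_{kl}$ by $t_{ij}^s$, for $s\in\bZ$, replaces $a_k$ and $a_l$ in its definition by $a_k+sXa_k$ and $a_l+sXa_l$. Thus
\[
t_{ij}^sX't_{ij}^{-s}=X'+s[X,X']+s^2X''
\]
for some $X''$, and all three coefficients are as in \eqref{eq:log}. It follows that
\[
\exp(s\phi X)\,\phi(X')\exp(-s\phi X)=\phi X'+s\,\phi[X,X']+s^2\phi X''.
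\]
Both sides are polynomials in $s$, and their linear terms give \eqref{eq:bracket}.

\emph{Step 2. The map $\phi$ extends to a representation of $\fg$.}
For roots $\mu,\nu$ and vectors $X^\pm\in\fg_{\pm\mu}$, $X'\in\fg_\nu$, we claim that
\begin{equation}\label{eq:cartan}
\big[[\phi X^+,\phi X^-],\phi X'\big]=\nu([X^+,X^-])\,\phi X'.
\end{equation}
For $\nu\neq\pm\mu$ this follows from \eqref{eq:bracket} and the Jacobi identity. If $\nu=\pm\mu=\chi_i+\chi_j$, choose $k\neq\pm i,\pm j$. Then $X'$ is a multiple of $[X_{ik},X_{j,-k}]$, and we apply the previous case to these two factors.

Let $x_r,y_r$ be Chevalley generators of $\fg$. By \eqref{eq:bracket} and \eqref{eq:cartan}, the operators $\phi x_r$, $\phi y_r$ and $[\phi x_r,\phi y_r]$ satisfy Serre's defining relations for $\fg$ \cite[VIII, \S4.3]{Bou}. They therefore define a representation of $\fg$. Each root vector is a multiple of an iterated bracket of the $x_r$, or of the $y_r$, so by \eqref{eq:bracket} this representation extends $\phi$.

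\emph{Step 3. Local finiteness and integration.}
The element $\exp(\operatorname{ad}x_r)y_r=y_r+[x_r,y_r]-x_r$ acts on $M$ by a conjugate of $\phi y_r$. These elements and the root vectors span $\fg$, so $\fg$ has a basis which acts by nilpotent operators. Ordered monomials in this basis span the enveloping algebra, whose image in $\End(M)$ is therefore finite-dimensional. So $M$ is a sum of finite-dimensional $\fg$-modules, and by Weyl's theorem it is a direct sum of such.

Each summand integrates to the simply connected cover of $\bG$, with $\exp X_{ij}$ acting by $\rho(t_{ij})$. For odd $n$ we are done. For even $n$ we must exclude half-integral weights. The elements $w_\pm=t_{1,\pm2}\,t_{-1,\mp2}\,t_{1,\pm2}$ are the standard lifts of the reflections in the roots $\chi_1\pm\chi_2$. By the representation theory of $\mathfrak{sl}_2$, the operator $\rho(w_\pm^2)$ acts on vectors of weight $\sum\omega_i\chi_i$ by $(-1)^{\omega_1\pm\omega_2}$. Hence $\rho(w_+^2w_-^2)$ acts on them by $(-1)^{2\omega_1}$. The same formula for the representation $H\otimes\bQ$ shows that $w_+^2w_-^2=1$ in $\cE$. So all weights of $M$ have integer coordinates, and the summands are representations of $\SO_{g,g}$.
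\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
By Lemma \ref{lem:index}, $\cE$ contains a normal subgroup $\Lambda$ of $\Gamma$ of finite index. By Proposition \ref{prop:algebraic}, the $\Lambda$-module $M^*$ is a product of finite-dimensional algebraic representations. Group cohomology commutes with products and $A^p$ is finite-dimensional, so Theorem \ref{thm:borel} shows that
\[
A^p\otimes(M^*)^\Lambda\lra H^p(\Lambda;M^*)
\]
is an isomorphism for $p\leq g-2$. The classes in $A$ come from $\Gamma$, so this map is $\Gamma/\Lambda$-equivariant for the trivial action on $A^p$. Now take invariants under the finite group $\Gamma/\Lambda$.
\end{proof}

\section{Application of the Whitney trick}\label{sec:whitney}

Throughout this section we fix indices $i\neq-j$ and write $t=t_{ij}$. Our goal is the following theorem, in which there is no stable range.

\begin{theorem}\label{thm:unipotent}
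For every $k\geq0$ we have $(t-1)^{k+1}H_k(B\Tor;\bZ)=0$.
\end{theorem}

\subsection{Barbells}

Choose $c_1,c_2\in\bR^{n+1}$ with $|c_1|=5$ and $c_2=0$. Let $P$ be the closed ball of radius $10$ about the origin, with the open unit balls about $c_1$ and $c_2$ removed, and put
\[
N=D^{n-1}\times P\subset\bR^{2n}.
\]
Up to rounding corners, $N$ is a boundary connected sum of two copies of $S^n\times D^n$. Let $K\subset\{0\}\times P$ consist of the spheres $S_1$ and $S_2$ of radius $2$ about $c_1$ and $c_2$, and of the shortest segment between them. As $N$ is a regular neighbourhood of $K$, it can be shrunk into any neighbourhood of $K$ by an isotopy of embeddings.

\begin{definition}
A \emph{barbell} is an orientation-preserving embedding $f:N\to\Int W$ with $f_*[S_1]=a_i$ and $f_*[S_2]=a_j$. Its \emph{core} is $f(K)$.
\end{definition}

Barbells exist: $a_i$ and $a_j$ are represented by disjoint spheres with trivial normal bundles (parallel copies if $i=j$), which we join by an arc and thicken. If $\beta$ is a diffeomorphism of $N$ which is the identity near $\partial N$, we write $\beta_f\in\Diff$ for the extension of $f\beta f^{-1}$ by the identity. The following construction is that of \cite[\S2]{BG}; we include it in order to check the two properties we need.

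\begin{lemma}\label{lem:barbell}
There is a diffeomorphism $\beta$ of $N$, equal to the identity near $\partial N$, such that
\begin{enumerate}[(i)]
\item $\beta$ is isotopic to the identity through diffeomorphisms of $N$ which may move $\partial N$;
\item for every barbell $f$, the diffeomorphism $\beta_f$ induces $t$ on $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
We move the first hole once around the second. Let $c_1(s,u)$ be a smooth map from $D^{n-1}\times[0,1]$ to the sphere of radius $5$ about the origin, equal to $c_1$ near the boundary and of degree one. Put $c_2(s,u)=c_2$. Let $\psi(z)$ be a bump function on $\bR^{n+1}$ which is $1$ for $|z|\leq2$ and $0$ for $|z|\geq3$. For each $s$, integrate the time-dependent vector field $\psi(z-c_1(s,u))\,\partial_uc_1(s,u)$ to an isotopy $b_{s,u}$ of $\bR^{n+1}$. It is the identity for $|z|\geq8$, and it translates the ball of radius $2$ about $c_l$ to that about $c_l(s,u)$, for $l=1,2$. Define
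\[
\beta(s,z)=(s,b_{s,1}(z)).
\]
Choosing $s_0\in\partial D^{n-1}$ and replacing $b_{s,1}$ by $b_{(1-r)s+rs_0,1}$, for $r\in[0,1]$, proves (i).

For (ii), let $\ell_k\subset P$ be an arc from the outer boundary to the $k$th hole. The discs $\Delta_k=D^{n-1}\times\ell_k$ form the basis of $H_n(N,\partial N)$ dual to $[S_1],[S_2]$, up to sign. The coefficient of $[S_l]$ in the cycle $\beta\Delta_k-\Delta_k$ is the winding number about $c_l$ of its projection to $P$. To compute it, consider the nowhere vanishing map
\[
D^{n-1}\times[0,1]\times\ell_k\lra\bR^{n+1},\qquad(s,u,z)\longmapsto b_{s,u}(z)-c_l(s,u),
\]
whose restriction to the boundary has winding number zero about the origin. The faces $u=0,1$ contribute the coefficient in question. The face $s\in\partial D^{n-1}$ and the outer end of $\ell_k$ contribute nothing. At the inner end the map is $c_k(s,u)-c_l(s,u)$ plus a fixed unit vector, which contributes $0$ if $k=l$ and $\pm1$ otherwise.

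Thus $\beta\Delta_1-\Delta_1=\pm[S_2]$ and $\beta\Delta_2-\Delta_2=\pm[S_1]$. Consequently
\[
(\beta_f)_*v=v+\delta_1\lambda(a_j,v)\,a_i+\delta_2\lambda(a_i,v)\,a_j,
\]
with signs $\delta_1,\delta_2$ that do not depend on $f$, $i$, $j$ or $g$. For $(i,j)=(1,2)$, the images of $a_{-1}$ and $a_{-2}$ must be orthogonal, which forces $\delta_2=-\epsilon\delta_1$. So $\beta_f$ induces $t^{\delta_1}$, and we replace $\beta$ by its inverse if necessary.
\end{proof}

\subsection{The space of homologous barbells}

Call a finite family of barbells \emph{generic} if any two cores meet only in transverse intersection points of their spheres, away from the segments, and no three cores have a common point. Call an open set $O\subset\Int W$ \emph{admissible} if it is the complement of the cores of a generic family. The empty family is allowed.

\begin{lemma}\label{lem:whitney}
Every admissible set $O$ contains the image of a barbell.
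\end{lemma}

\begin{proof}
Choose a barbell $f$ whose addition keeps the family defining $O$ generic. Suppose that a sphere $S$ of $f$ meets a sphere $S'$ of that family. Since $\lambda$ vanishes on the span of $a_i$ and $a_j$, there are two points of $S\cap S'$ of opposite sign. Join them by arcs in $S$ and in $S'$ which avoid the finitely many other points where these spheres meet another sphere or a segment.

As $W$ is simply connected and $n\geq3$, the arcs bound a Whitney disc. As $2+n<2n$, its interior can be taken disjoint from all the cores. The Whitney move \cite[Theorem 6.6]{Mil} is an ambient isotopy supported near this disc, and applying it to $f$ removes the two points and creates no new intersections. After finitely many moves $f(K)\subset O$, and we shrink $f$ towards its core.
\end{proof}

For an open set $O\subset\Int W$, let $Y_p(O)$ be the space of tuples $(f_0,\dots,f_p)$ of barbells with pairwise disjoint images in $O$, in the $C^\infty$-topology. Omitting entries makes $Y_\bullet(O)$ a semi-simplicial space, augmented over the point $Y_{-1}(O)$. Let $C(O)$ be the total complex of the integral singular chains $C_q(Y_p(O))$, $p\geq-1$. Its homology is the reduced homology of $|Y_\bullet(O)|$. Two properties are immediate.
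\begin{enumerate}[(a)]
\item The barbells occurring in a given chain of $C(O)$ sweep out a compact subset of $O$, which we call its \emph{support}.
\item If $d$ is a barbell in $O$, then every cycle of $C(O\setminus d(K))$ bounds in $C(O)$. Indeed, we can shrink $d$ until it misses the support of the cycle, and then cone off using $(f_0,\dots,f_p)\mapsto(d,f_0,\dots,f_p)$.
\end{enumerate}
We also need the usual Mayer--Vietoris principle.
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item Suppose that $H_lC(O')=0$ for all $l<k$, whenever $O'$ is an intersection of one or more of the open sets $O_1,\dots,O_s$. Then $\bigoplus_rH_lC(O_r)\to H_l(\sum_rC(O_r))$ is onto for $l\leq k$.
\end{enumerate}
This follows by induction on $s$ from the Mayer--Vietoris sequence: the intersection of $\sum_{r<s}C(O_r)$ with $C(O_s)$ is $\sum_{r<s}C(O_r\cap O_s)$, which by induction has no homology below degree $k$.

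\begin{proposition}\label{prop:acyclic}
If $O$ is admissible, then $|Y_\bullet(O)|$ is acyclic.
\end{proposition}

\begin{proof}
We prove that $H_kC(O)=0$ by induction on $k$, for all admissible $O$ at once. The case $k=-1$ is Lemma \ref{lem:whitney}. Let $z$ be a cycle of degree $k\geq0$.

As $d$ ranges over the barbells in $O$, the open sets $Y_p(O\setminus d(K))$ cover $Y_p(O)$. Indeed, given $(f_0,\dots,f_p)$, extend $f_0$ to an embedding of $D'\times P$ for a disc $D'$ slightly larger than $D^{n-1}$; restricting it to a small disc in $D'\setminus D^{n-1}$ gives a suitable $d$. After barycentric subdivision of singular simplices, which does not change the homology class, we may therefore write
\[
z=z_1+\dots+z_s,\qquad z_r\in C(O_r),\qquad O_r=O\setminus d_r(K).
\]
By (a), this remains valid if the $d_r$ are perturbed slightly. So we may assume that the $d_r$, together with the family defining $O$, are generic. Then all intersections of the $O_r$ are admissible. By the inductive hypothesis and (c), $z$ is homologous to a sum of cycles of the complexes $C(O_r)$, and by (b) each of these bounds in $C(O)$.
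\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unipotent}]
Write $Y_\bullet=Y_\bullet(\Int W)$. Since $t$ fixes $a_i$ and $a_j$, the preimage of $\langle t\rangle$ in $\Diff$ acts on $Y_\bullet$. Hence $t$ acts on the semi-simplicial space
\[
Z_\bullet=(E\Diff\times Y_\bullet)/\Tor,
\]
compatibly with its action on $B\Tor=E\Diff/\Tor$. The projection $|Z_\bullet|\to B\Tor$ is a fibre bundle with fibre $|Y_\bullet|$, so it is a homology isomorphism by Proposition \ref{prop:acyclic}. The filtration by skeleta gives a $t$-equivariant first quadrant spectral sequence
\[
E^1_{p,q}=H_q(Z_p;\bZ)\Longrightarrow H_{p+q}(B\Tor;\bZ).
\]
The induced filtration of $H_k(B\Tor;\bZ)$ has $k+1$ graded pieces. It therefore suffices to show that $t:Z_p\to Z_p$ is homotopic to the identity for each $p\geq0$.

To evaluate $t$ at a point $[w,f_0,\dots,f_p]$ we may use any diffeomorphism inducing $t$, and we use $\beta_{f_0}$. It is the identity on the images of $f_1,\dots,f_p$, so
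\[
t\,[w,f_0,f_1,\dots,f_p]=[\beta_{f_0}w,\;f_0\beta,\;f_1,\dots,f_p].
\]
We have $\beta_{hf}=h\beta_fh^{-1}$ for $h\in\Tor$, so $(w,f_0,\dots,f_p)\mapsto\beta_{f_0}w$ is a $\Tor$-equivariant map $E\Diff\times Y_p\to E\Diff$. Any two equivariant maps to a universal principal bundle are equivariantly homotopic, so we may deform $\beta_{f_0}w$ to $w$. Finally, Lemma \ref{lem:barbell}(i) deforms $f_0\beta$ to $f_0$, equivariantly and without changing its image.
\end{proof}

\section{The spectral sequence argument}\label{sec:final}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Put $c=\lfloor(g-3)/2\rfloor$. Both theorems hold in degree zero, as $B\Tor$ is connected. We may thus assume that $g\geq5$, so that $c+1\leq g-2$. All cohomology is now rational.

Write $I^l=H^l(B\Tor)^\Gamma$. By Theorems \ref{thm:unipotent} and \ref{thm:product}, the Leray--Serre spectral sequence of \eqref{eq:fibration} has
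\begin{equation}\label{eq:E2}
E_2^{p,l}=A^p\otimes I^l\qquad\text{for }p\leq c+1\text{ and all }l.
\end{equation}
Let $F^p$ denote the associated filtration of $H^*(B\Diff)$, and filter the algebra $R=A\otimes Q$ of Theorem \ref{thm:diff} by $F^pR=A^{\geq p}\otimes Q$. Then $\alpha$ preserves the filtrations. If $\iota:Q\to I$ denotes restriction to the fibre, then by multiplicativity the induced map $A^p\otimes Q^l\to E_\infty^{p,l}$ sends $a\otimes x$ to the class of the permanent cycle $a\otimes\iota(x)$.

We show by induction on $q\leq c$ that $\iota:Q^q\to I^q$ is an isomorphism. For $l<q$ and $p\leq c+1$, the inductive hypothesis shows that $E_2^{p,l}\cong A^p\otimes Q^l$ consists of permanent cycles, and so maps onto $E_\infty^{p,l}$. Therefore the maps
\[
\alpha:F^1R^q\lra F^1H^q(B\Diff),\qquad\alpha:F^2R^{q+1}\lra F^2H^{q+1}(B\Diff)
\]
are onto. By Theorem \ref{thm:diff} they are also injective, since $q+1\leq(g-1)/2$.

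Counting dimensions for the second map gives $E_2^{p,q+1-p}=E_\infty^{p,q+1-p}$ for all $p\geq2$. These groups are the targets of the differentials leaving position $(0,q)$, which must therefore vanish. Using the first map, and that $\alpha$ is bijective in degree $q$, we obtain
\[
Q^q=R^q/F^1R^q\cong H^q(B\Diff)/F^1H^q(B\Diff)=E_\infty^{0,q}=I^q.
\]
This completes the induction.

By the case $l=0$ of \eqref{eq:E2}, the ideal in Theorem \ref{thm:A} equals $\alpha(F^1R)$ in degrees at most $c$, so Theorem \ref{thm:A} follows. Theorem \ref{thm:B} follows from the description of the generators of $Q$ in Theorem \ref{thm:diff}.
\end{proof}

\end{document}
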